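\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ms}{M^{s}}
\newcommand{\Md}{M^{s+r}}
\newcommand{\WEL}{\mathit{WEL}}
\newcommand{\REV}{\mathit{REV}}
\newcommand{\EFF}{\mathit{EFF}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{When Do Reservations Help? Tight guarantees for cloud markets with risk-averse customers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hoy, Immorlica and Lucier showed that adding fixed-price reservations to a cloud spot market weakly raises welfare when customers are risk-averse. Their theorem concerns unit demand for one resource, and assumes that reservations are never oversubscribed and are priced above the expected spot price. We determine what happens without these assumptions. For one resource, we remove the price condition, allow arbitrary multi-unit valuations, quantify the gain, and give a tight bound on the harm from oversubscription. With diminishing marginal values and no oversubscription, the market also retains $4/5$ of the optimal efficiency. This is tight, and we find the tight ratio at every level of oversubscription. For several resources, under the two original conditions, the worst-case welfare ratio is exactly one minus the curvature of the valuations.
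\end{abstract}

\section{Introduction}

A cloud provider with uncertain spare capacity can sell it in two ways. It can promise instances in advance at a fixed price, in an on-demand or \emph{reservation} market. It can also wait until the capacity is known and auction it in a \emph{spot} market. Large providers use both channels. A reservation insures the customer who holds it, but it may take an instance away from someone who values it more.

When is the insurance worth the misallocation? Hoy, Immorlica and Lucier~\cite{HIL16} studied this question for a continuum of risk-averse customers, each of whom wants one instance of a single resource. Their main theorem states that the dual market has at least the welfare of the spot market alone, provided that in equilibrium
\begin{itemize}
\item[(A)] the supply covers all reservations with probability one, and
\item[(B)] the reservation price is at least the expected spot price.
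\end{itemize}
Both conditions refer to the equilibrium and not just to the seller's choices. The theorem does not say how large the gain is, or how much value is lost to misallocation. It also excludes customers who need many machines, several kinds of machine, or one of several time slots. We strengthen the theorem in each of these respects, and show that the resulting bounds are tight.

\subsection{Results and Techniques}

As in~\cite{HIL16}, welfare is the seller's revenue plus the customers' utility, and efficiency is the total value of the allocation. The spot market maximizes efficiency.

Our first result (Theorem~\ref{thm:welfare}) covers one resource, arbitrary monotone multi-unit valuations, and \emph{every} reservation price. Multi-unit customers are assumed to have strictly increasing utility. We show that (A) implies (B). Under (A) alone, the welfare gain is at least the risk premium collected by the seller plus an option value, which measures what the right to reserve would be worth at the spot-only prices. If (A) fails with probability $\delta$ and the total value of the market is normalized to $1$, then welfare falls by at most $\delta$. This bound is tight.

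Our second result (Theorem~\ref{thm:eff}) bounds the misallocation when marginal values are diminishing. If a reservation is served with probability $\rho$, the dual market achieves at least a
\[
\min\Big\{\rho,\ \frac{4\rho}{1+4\rho}\Big\}
\]
fraction of the optimal efficiency. This is tight for every $\rho\in(0,1]$, and equals $4/5$ under (A). The efficiency guarantee in~\cite{HIL16} is only relative to a market with reservations alone.

Our third result (Theorem~\ref{thm:multi}) covers several resources under (A) and (B). Suppose that changing a customer's holdings of other resources always leaves at least a $\kappa$ fraction of her marginal value for an instance. Then the dual market keeps at least a $\kappa$ fraction of the spot market's welfare and revenue. The factor is tight for \emph{each individual valuation} over sets of resources, in a market that also has customers of the kind considered in~\cite{HIL16}. Among such valuations, the original theorem therefore extends to the additive ones and to no others. A job that needs either of two time slots has $\kappa=0$, as does a job that needs both. In their presence reservations can destroy almost all welfare, although half of the efficiency always survives (Proposition~\ref{prop:half}).

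The first two results rest on a deviation by the customer who sets the highest spot price. She is willing to buy on the spot market in every state, so an underpriced reservation would both save her money and insure her. The resulting price inequality also limits how often a high-value customer can be displaced, which leads to the constant $4/5$. For several resources we show that reservations leave each spot price at no less than $\kappa$ times its former level, and that a vanishing fraction of the market can cause a drop of this size.

\subsection{Related Work}

The model and objectives are those of Hoy et al.~\cite{HIL16}, and we know of no later strengthening of their theorem. We use two ideas from their proof: reservations raise spot prices, and a payment from a risk-averse customer to the seller cannot reduce welfare. Lemmas~\ref{lem:prices} and~\ref{lem:transfer} generalize these observations.

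Other work on hybrid cloud markets concentrates on the provider's profit. Abhishek et al.~\cite{AKK12} and Dierks and Seuken~\cite{DS22} ask, in queueing models, whether a spot market should be added to a fixed price. Bergemann and Wang~\cite{BW25} study committed-spend contracts, and Zhu~\cite{Z26} prices a spot tier for AI inference.

A reservation resembles the buy price of a single-item auction, which can raise revenue or welfare under risk aversion~\cite{HWW06,MK06,RW09}. Kesselheim and Kodric~\cite{KK18} extend the smoothness bounds of~\cite{ST13} to risk-averse bidders. They normalize utilities differently, so their welfare bounds are not comparable with ours. Our Proposition~\ref{prop:half} is a deviation argument in the smoothness style. Lemma~\ref{lem:premium} builds on the classical principle that a risk-averse agent accepts fair insurance~\cite{M68}.

For set functions, $1-\kappa$ is the curvature of Conforti and Cornu\'ejols~\cite{CC84}, as extended to general monotone functions by Sviridenko et al.~\cite{SVW17}. Revenue is known to behave non-monotonically in markets with several goods (see, e.g.,~\cite{H26}). Theorem~\ref{thm:multi} measures how large such an effect can be when it is caused by equilibrium reservations.

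\section{Preliminaries}

One seller offers $m$ resources to a continuum of bidders.

\textit{Utility structure.}
A bundle is a vector $x\in\{0,\dots,K\}^m$. Bidder $i$ has a non-decreasing valuation $v_i$ on bundles, with $v_i(0)=0$. If she receives $x$ and pays $t$, her utility is $u_i(v_i(x)-t)$. The curve $u_i:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is concave and non-decreasing, with $u_i(0)=0$ and $u_i'(0)=1$. In particular it is $1$-Lipschitz. When $K>1$ we assume that the curves are strictly increasing. The setting of~\cite{HIL16} is $m=K=1$.

Let $\kappa(v)$ be the largest $\kappa\in[0,1]$ such that
\begin{equation}\label{eq:kappa}
v(x+e_j)-v(x)\ \ge\ \kappa\,\big(v(x'+e_j)-v(x')\big)
\qquad\text{whenever } x_j=x'_j<K .
\end{equation}
Thus $\kappa(v)=1$ if $v$ is additive across resources, and in particular for \emph{every} valuation when $m=1$. For $m=1$, we call $v$ \emph{concave} if $v(k)-v(k-1)$ is non-increasing in $k$.

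\textit{Demand structure.}
There are finitely many types $(v,u)$, each of finite mass, and $\int$ denotes integration over bidders. We write $\kappa$ for the least $\kappa(v)$ in the market. Scaling all masses and supplies by a common factor changes no ratio, so we do not normalize the total mass.

\textit{Supply structure.}
The supply $q\in\mathbb R^m_{\ge0}$ is drawn from a known distribution $Q$ with bounded support. Expectations are over $q$.

\subsection{Auction Formats}

\begin{description}
\item[Spot+Reservation ($\Md$)] The seller posts prices $r\in\mathbb R^m_{\ge0}$. Each bidder reserves a bundle $y_i$, which must be \emph{admissible}: $v_i(y_i)\ge r\cdot y_i$. This keeps her surplus in the domain of $u_i$. Let $T=\int y_i$. The supply is then drawn. If $q\ge T$, all reservations are served and the remainder is sold at market-clearing prices.
\item[Spot ($\Ms$)] The same mechanism with $y_i=0$ for all $i$.
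\end{description}

A bidder who holds $y$ and faces spot prices $p$ chooses a final bundle attaining
\[
X_{i,y}(p)=\max_{x\ge y}\ \big\{v_i(x)-p\cdot(x-y)\big\}-r\cdot y .
\]
Prices $p\ge0$ \emph{clear} a supply $q\ge T$ if there are such optimal bundles $x_i$ with $\int x_i\le q$ and $p\cdot\int x_i=p\cdot q$. Consider the linear program that maximizes $\int v_i(x_i)$ subject to $x_i\ge y_i$ and $\int x_i\le q$, whose variables are the masses of bidders assigned to each bundle. By duality and complementary slackness, clearing prices exist, clearing allocations solve this program, and the clearing prices are exactly the minimizers over $p\ge0$ of
\[
L(p)=\int X_{i,y_i}(p)+p\cdot(q-T).
\]
The seller uses a coordinatewise minimal clearing price, chosen measurably. We denote it by $P=P(q)$ in $\Md$ and by $P^s=P^s(q)$ in $\Ms$.

For $m=1$, let $D(p)$ be total demand when every bidder takes her smallest optimal quantity. This is a non-increasing, right-continuous step function. The right derivative of $L$ is $q-D(p)$, so
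\begin{equation}\label{eq:P}
P(q)=\min\{p\ge0: D(p)\le q\}.
\end{equation}
The clearing price is unique for all but finitely many $q$.

\textit{Oversubscription.}
Let $G$ be the event $q\ge T$. A profile of reservations is \emph{honored} if $\Pr[G]=1$, which is condition (A). For $m\ge2$ we consider only honored profiles. For $m=1$ we allow all profiles and ration at random, as in~\cite{HIL16}. If $q<T$, there is no spot auction, and each reservation is served in full with probability $a=q/T$. A bidder who is not served pays nothing. On $G$ we set $a=1$. The \emph{reliability} of reservations is $\rho=\E[a]$. For the analysis only, we set $P(q)=P(T)$ when $q<T$.

\textit{Solution concept.}
A single bidder affects neither $P$ nor $a$, so reserving $y$ gives her expected utility
\begin{equation}\label{eq:U}
U_i(y)=\E\big[\one_G\,u_i(X_{i,y}(P))\big]+\E[a\one_{G^c}]\;u_i\big(v_i(y)-r\cdot y\big).
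\end{equation}
A profile is an \emph{equilibrium} if each $y_i$ maximizes $U_i$ over admissible bundles. Ties may be broken arbitrarily, and we disregard null sets of bidders.

\subsection{Objectives}

The revenue $\REV$ is the expected total payment. The welfare $\WEL$ is the revenue plus the bidders' total expected utility. The efficiency $\EFF$ is the expected total value of the allocation. A subscript $q$ conditions on the supply. Note that $0\le\REV_q\le\WEL_q\le\EFF_q$, and that $\Ms$ maximizes $\EFF_q$. We have
\[
\REV_q(\Ms)=P^s\cdot q,\qquad \WEL_q(\Ms)=\int u_i(X_{i,0}(P^s))+P^s\cdot q .
\]
The dual market collects $a\,r\cdot T+P\cdot(q-aT)$ at supply $q$. Hence
\begin{equation}\label{eq:rev}
\REV(\Md)=\E[P\cdot q]+\Pi,\qquad\text{where }\ \Pi=\E[a(r-P)]\cdot T .
\end{equation}
We call $\Pi$ the \emph{premium}.

\section{Equilibrium Behavior \& Analysis}

We first bound how far reservations can depress a spot price. This does not require equilibrium.

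\begin{lemma}\label{lem:prices}
For every profile and every $q\ge T$, we have $P(q)\ge\kappa P^s(q)$.
\end{lemma}

\begin{proof}
Suppose $P_j<\kappa P^s_j$. Choose $\eps>0$ so small that $p=P^s-\eps e_j$ is non-negative and $P_j<\kappa p_j$. Let $z_i$ be an optimal bundle at prices $p$ with no reservation, and let $L^s$ be the function $L$ of the spot-only market. Since $P^s$ is minimal, $p$ does not minimize $L^s$. Therefore
\[
L^s(p)>L^s(P^s)\ge\int\big(v_i(z_i)-P^s\cdot z_i\big)+P^s\cdot q
=L^s(p)+\eps\Big(q_j-\int z_{ij}\Big),
\]
and so $\int z_{ij}>q_j$. If $(x_i)$ is the clearing allocation of the dual market, some bidder thus has $d=z_{ij}-x_{ij}>0$. Optimality of $z_i$ gives $v_i(z_i)-v_i(z_i-de_j)\ge dp_j$. The bundles $x_i$ and $z_i-de_j$ agree in coordinate $j$, so $d$ applications of~\eqref{eq:kappa} give
\[
v_i(x_i+de_j)-v_i(x_i)\ge\kappa dp_j>dP_j .
\]
This contradicts the optimality of $x_i$. \qed
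\end{proof}

The next lemma shows that, for one resource, equilibrium itself enforces the price condition.

\begin{lemma}\label{lem:premium}
Let $m=1$. For every $r$ and every equilibrium, $\E[aP]\le\rho r$. In particular $\Pi\ge0$, and every honored equilibrium satisfies $r\ge\E[P]$.
\end{lemma}

\begin{proof}
Suppose not. Then $\rho>0$, and the probability measure defined by $\tilde\E[Z]=\E[aZ]/\rho$ satisfies $\tilde\E[P]>r$. By~\eqref{eq:P}, $P$ is non-increasing and takes finitely many values. Let $h$ be the largest value that has positive probability under the new measure. Then $h>r\ge0$, so $D$ jumps at $h$, and a positive mass of bidders have at least two optimal quantities at price $h$. Fix one of them and drop her index. Let $y$ be her reservation, let $x>y$ be optimal for her at $h$, and put $d=x-y$. We show that she would rather reserve $x$.

For $y\le t\le x$ and $p\le h$ we have $v(x)-v(t)\ge h(x-t)\ge p(x-t)$. Taking $t=y$ and $p=r$ shows that $x$ is admissible. The same inequality shows that, at any price $p\le h$, she loses nothing by taking at least $x$ instances. Hence
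\begin{equation}\label{eq:shift}
X_x(p)=X_y(p)+d(p-r)\qquad\text{for } p\le h .
\end{equation}

If $\E[a\one_{G^c}]>0$, then $P=P(T)=h$ on $G^c$. Then $D(h)\le T$, so $y$ is optimal at $h$, as is $x$. Thus $X_y(h)=v(y)-ry$ and $X_x(h)=v(x)-rx$. Whether or not $\E[a\one_{G^c}]>0$, formula~\eqref{eq:U} therefore becomes
\[
U(y)=\rho\,\tilde\E[u(X_y(P))],\qquad U(x)=\rho\,\tilde\E[u(X_x(P))].
\]
Let $g(p)$ be the right derivative of $u$ at $X_x(p)$. Since $X_x$ is non-increasing and $u$ is concave, $g$ is non-decreasing. By concavity and~\eqref{eq:shift}, for $p\le h$,
\[
u(X_x(p))-u(X_y(p))\ \ge\ d\,g(p)(p-r)\ \ge\ d\,g(r)(p-r).
\]
If $g(r)>0$, taking expectations gives $U(x)>U(y)$, a contradiction.

If $g(r)=0$, then $u$ is not strictly increasing. So $K=1$, $y=0$, $x=1$ and $v(1)=h$. Moreover $u$ attains its maximum, which is positive, at $X_1=h-r$. Hence $U(1)=\rho\max u$. Waiting gives utility $0$ when $P=h$, so $U(0)<\rho\max u$. This is again a contradiction. \qed
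\end{proof}

\subsection{Equilibrium Existence}

Our bounds do not rely on uniqueness of equilibrium. For one resource, existence follows from the usual argument for nonatomic games~\cite{S73}.

\begin{lemma}
If $m=1$ and $Q$ has no atoms, an equilibrium exists for every $r$.
\end{lemma}

\begin{proof}
Describe a profile by the mass of each type choosing each admissible reservation. Profiles then form a product of simplices. Let $Z$ consist of $0$ and all prices at which some type, holding some reservation, has two optimal quantities. The set $Z$ is finite and contains every value of $P$. The numbers $T$ and $D(p)$, for $p\in Z$, are linear in the profile. Fix a profile and a supply $q$ different from these finitely many numbers. Near this profile, $a(q)$ is continuous, $\one_G$ is constant, and $P(q)$ is constant if $q>T$. By bounded convergence, each $U_i(y)$ is continuous in the profile. Kakutani's theorem gives a fixed point of the best-response correspondence. \qed
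\end{proof}

\subsection{An Example: Natural Hedges}\label{sec:hedge}

Lemma~\ref{lem:premium} fails for two resources, even with additive valuations, because the price-setting bidders may already be insured. Let $K=1$. A unit mass of additive bidders value each resource at $1$ and have $u(z)=\min(z,1)$. A large mass $N$ of bidders want only the first resource, value it at $1$, and have $u(z)=\min(z,1/N)$. The supply is $(N+\frac12,\,2)$ or $(N+2,\,\frac12)$ with equal probability, and $r=(1/N,\,3)$.

Suppose that only the second group reserves. The spot prices are then $(1,0)$ and $(0,1)$ in the two states, so the additive bidders have surplus $1$ in both. Every bidder attains her maximum utility, and the profile is an honored equilibrium. Its welfare is $O(1)$ as $N\to\infty$. The spot-only market has the same prices and earns at least $N/2$. So some price condition is needed when $m\ge2$.

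\section{Comparative Statics}

We first account for the effect of a change in spot prices. We then compare $\Md$ with $\Ms$, for one resource and for several. The longer proofs appear in the Appendix.

\subsection{Effect of Changing Spot Prices}

The following lemma says that the seller collects at least as much from a price increase as the bidders lose.

\begin{lemma}\label{lem:transfer}
Fix $q\ge T$. Let $w_i=0$, except that when $m=1$ a bidder with a concave valuation may have any admissible $w_i$. Then
\[
\int u_i(X_{i,w_i}(P))+P\cdot q\ \ge\ \int u_i(X_{i,w_i}(P^s))+\kappa P^s\cdot q .
\]
\end{lemma}

\begin{proof}
Let $(z_i)$ be the allocation of $\Ms$ and put $\Delta=P-\kappa P^s$. Then $\Delta\ge0$ by Lemma~\ref{lem:prices}, and $P-P^s\le\Delta$. At prices $P^s$, a bidder holding $w_i$ has an optimal spot purchase of at most $z_i$. It is $z_i$ if $w_i=0$, and $(z_i-w_i)^+$ in the concave case. The same purchase costs at most $\Delta\cdot z_i$ more at prices $P$. Since $u_i$ is non-decreasing and $1$-Lipschitz,
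\[
u_i(X_{i,w_i}(P))\ge u_i(X_{i,w_i}(P^s))-\Delta\cdot z_i .
\]
Now integrate and use $\Delta\cdot\int z_i\le\Delta\cdot q$. \qed
\end{proof}

\subsection{Comparing Mechanisms: One Resource}

Let $m=1$, and let $\bar V=\int v_i(K)$ be the total value of the market. In the normalization of~\cite{HIL16}, $\bar V\le1$. Define the \emph{option value}
\[
\Gamma=\int_{i:\ v_i\text{ concave}}\ \max_{w\text{ admissible}}\ \E\Big[\one_G\big(u_i(X_{i,w}(P^s))-u_i(X_{i,0}(P^s))\big)\Big].
\]
For honored profiles, $\Gamma$ can be computed without solving for the equilibrium. It is positive as soon as one concave type would strictly want to reserve when facing the spot-only prices.

\begin{theorem}\label{thm:welfare}
Let $m=1$, with arbitrary valuations. For every reservation price and every equilibrium, $\Gamma\ge0$, $\Pi\ge0$, and
\begin{align*}
\WEL(\Md)&\ge\E[\one_G\,\WEL_q(\Ms)]+\Gamma+\Pi,\\
\REV(\Md)&\ge\E[\one_G\,\REV_q(\Ms)]+\Pi .
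\end{align*}
In particular:
\begin{itemize}
\item[(a)] If the equilibrium is honored, then $\WEL(\Md)\ge\WEL(\Ms)+\Gamma+\Pi$. Equality holds if, in addition, all valuations are concave and $P=P^s$ almost surely.
\item[(b)] In every equilibrium, $\WEL(\Md)\ge\WEL(\Ms)-\bar V\Pr[q<T]$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Gamma\ge0$ because $w=0$ is admissible, and $\Pi\ge0$ by Lemma~\ref{lem:premium}. Since $\kappa=1$, the revenue bound follows from~\eqref{eq:rev} and Lemma~\ref{lem:prices}.

For concave $v_i$, let $w_i$ attain the maximum in $\Gamma$. For other bidders let $w_i=0$. By equilibrium and~\eqref{eq:U},
\[
U_i(y_i)\ge U_i(w_i)\ge\E[\one_G\,u_i(X_{i,w_i}(P))].
\]
Adding~\eqref{eq:rev} and applying Lemma~\ref{lem:transfer} on $G$ gives
\begin{align*}
\WEL(\Md)&\ge\E\Big[\one_G\Big(\int u_i(X_{i,w_i}(P))+Pq\Big)\Big]+\Pi\\
&\ge\E\Big[\one_G\Big(\int u_i(X_{i,w_i}(P^s))+P^sq\Big)\Big]+\Pi\\
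&=\E[\one_G\,\WEL_q(\Ms)]+\Gamma+\Pi .
\end{align*}
Under the additional conditions in (a), each $w_i$ is a best response, and all these inequalities are equalities. Part (b) follows from $\WEL_q(\Ms)\le\bar V$. \qed
\end{proof}

\begin{example}
Part (b) is tight for every $\delta=\Pr[q<T]>0$. Let $K=1$, and take a unit mass of bidders with value $1$ and $u(z)=\min(z,\eps)$. The supply is $1-\eps$ with probability $\delta$, and $1$ otherwise. At $r=0$ it is an equilibrium for everyone to reserve, and the welfare is at most $\eps$. The spot-only market earns $\delta(1-\eps)$, so the loss tends to $\delta$ as $\eps\to0$. Here $\rho=1-\delta\eps$, so even a reliability close to $1$ guarantees no fraction of the spot market's welfare.
\end{example}

Efficiency, in contrast, degrades continuously with reliability.

\begin{theorem}\label{thm:eff}
Let $m=1$, with concave valuations. For every reservation price and every equilibrium,
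\[
\EFF(\Md)\ \ge\ \min\Big\{\rho,\ \frac{4\rho}{1+4\rho}\Big\}\,\EFF(\Ms).
\]
In particular, honored equilibria achieve $4/5$ of the optimal efficiency. The factor is best possible for every $\rho\in(0,1]$, even when $K=1$.
\end{theorem}

The idea is to bound the displaced value in two ways. If the spot price rarely exceeds $r$, then reservations rarely displace anyone of higher value. If it usually exceeds $r$, then by Lemma~\ref{lem:premium} it cannot do so by much on average. The worst case lies halfway between. The proof is in Appendix~\ref{app:eff}.

\subsection{Comparing Mechanisms: Several Resources}

In view of Section~\ref{sec:hedge}, we now assume $\Pi\ge0$. This is an aggregate form of condition (B), and it holds whenever $r\ge\E[P]$. Call a bidder \emph{simple} if she wants one instance of one particular resource.

\begin{theorem}\label{thm:multi}
\begin{itemize}
\item[(a)] Every honored equilibrium with $\Pi\ge0$ satisfies $\REV(\Md)\ge\kappa\,\REV(\Ms)$ and
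\[
\WEL(\Md)\ \ge\ \WEL(\Ms)-(1-\kappa)\REV(\Ms)\ \ge\ \kappa\,\WEL(\Ms).
\]
\item[(b)] Let $v$ be any valuation on $\{0,1\}^m$ and let $\eps>0$. There is a market in which every bidder is simple or has valuation $v$, and an honored equilibrium with $r\ge\E[P]$, such that
\[
\frac{\WEL(\Md)}{\WEL(\Ms)}\le\kappa(v)+\eps
\qquad\text{and}\qquad
\frac{\REV(\Md)}{\REV(\Ms)}\le\kappa(v)+\eps .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (a), the revenue bound follows from~\eqref{eq:rev} and Lemma~\ref{lem:prices}. Since $U_i(y_i)\ge U_i(0)$, equation~\eqref{eq:rev} and Lemma~\ref{lem:transfer} give
\[
\WEL(\Md)\ge\E\Big[\int u_i(X_{i,0}(P^s))+\kappa P^s\cdot q\Big]
=\WEL(\Ms)-(1-\kappa)\REV(\Ms).
\]
Finally, $\REV(\Ms)\le\WEL(\Ms)$. Part (b) is proved in Appendix~\ref{app:multi}. \qed
\end{proof}

Hoy et al.\ raise time-dependent preferences as a direction for future work. If we regard time slots as resources whose supplies are revealed together, then a job that can run in either of two slots has $\kappa(v)=0$. Part (b) thus rules out any constant-factor welfare guarantee in that version of their question. We do not treat supply that is revealed sequentially. A constant efficiency guarantee does remain, as we prove in Appendix~\ref{app:half}.

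\begin{proposition}\label{prop:half}
For arbitrary valuations, every honored equilibrium with $\Pi\ge0$ satisfies $\EFF(\Md)\ge\frac12\EFF(\Ms)$. The factor is best possible already for $m=2$ and $K=1$.
\end{proposition}

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem~\ref{thm:eff}}\label{app:eff}

We may assume $\rho>0$. Split bidder $i$ into $K$ unit \emph{requests}, where the $k$th has value $v_{ik}=v_i(k)-v_i(k-1)$. Call her first $y_i$ requests reserved. By concavity,
\[
X_{i,y}(p)=\sum_{k\le y}(v_{ik}-r)+\sum_{k>y}(v_{ik}-p)^+ .
\]

Every reserved request has value at least $r$. For $K=1$ this is admissibility. For $K>1$, suppose $v_{iy}<r$ for $y=y_i\ge1$. Then $y-1$ is admissible. Reserving it raises the bidder's surplus by $r-\min(v_{iy},P)>0$ on $G$, and by $r-v_{iy}>0$ when she is served on $G^c$. Since $u_i$ is strictly increasing and $\rho>0$, this contradicts equilibrium.

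Let $R\ge rT$ be the total value of the reserved requests. Let $V(t)$ be the largest total value of unreserved requests of mass at most $t$. The function $V$ is concave and non-decreasing, with $V(0)=0$. Write $\tau=q-aT=(q-T)^+$ for the residual supply, and put
\[
B=\rho rT+\E[V(\tau)],\qquad A=\max_{0\le t\le T}\{V(t)-rt\}.
\]
Then
\begin{equation}\label{eq:effdual}
\EFF(\Md)=\rho R+\E[V(\tau)]=\rho(R-rT)+B .
\end{equation}
The price $P$ clears the residual supply $\tau$. This includes the event $G^c$, where $\tau=0$ and $P=P(T)$. So $\tau$ maximizes $V(t)-Pt$, that is,
\begin{equation}\label{eq:super}
V(t)\le V(\tau)+P(t-\tau)\qquad\text{for all } t\ge0 .
\end{equation}

\textit{A lower bound on $B$.}
Let $t^*$ attain $A$. By~\eqref{eq:super} and Lemma~\ref{lem:premium},
\[
\E[V(\tau)]\ge\E[aV(\tau)]\ge\rho V(t^*)-t^*\,\E[aP]\ge\rho A .
\]
Hence
\begin{equation}\label{eq:B}
B\ge\rho(rT+A).
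\end{equation}

\textit{An upper bound on the optimum.}
Any feasible allocation serves reserved requests of mass $aT-t$ for some $t\in[0,aT]$, and unreserved requests of mass at most $\tau+t$. Each reserved request that it omits is worth at least $r$. Its value is thus at most $R-r(T-aT+t)+V(\tau+t)$. Taking expectations,
\begin{equation}\label{eq:opt}
\EFF(\Ms)\le(R-rT)+B+\E[\Lambda],
\end{equation}
where $\Lambda=\max_{0\le t\le aT}\{V(\tau+t)-V(\tau)-rt\}$.

Concavity gives $V(\tau+t)-V(\tau)\le V(t)$, so $\Lambda\le A$. Inequality~\eqref{eq:super} gives $\Lambda\le aT(P-r)^+$. Let $\pi=\Pr[P>r]$. Since $\Lambda=0$ when $P\le r$, we have $\E[\Lambda]\le\pi A$. By Lemma~\ref{lem:premium}, we also have
\[
\E[\Lambda]\le T\,\E[a(P-r)^+]\le T\,\E[a(r-P)^+]\le(1-\pi)rT .
\]
Averaging these two bounds with weights $1-\pi$ and $\pi$, and using~\eqref{eq:B},
\[
\E[\Lambda]\le\pi(1-\pi)(A+rT)\le\frac{B}{4\rho}.
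\]
So~\eqref{eq:opt} gives $\EFF(\Ms)\le(R-rT)+\frac{1+4\rho}{4\rho}B$. Comparing term by term with~\eqref{eq:effdual} proves the bound.

\textit{Tightness for $\rho\le3/4$.}
Here the minimum is $\rho$. Take risk-neutral bidders, with mass $\eps<\rho$ of value $1$ and mass $1-\eps$ of value $\eps^2$. Let $q=\rho$ with certainty, and let $r=0$. It is an equilibrium for everyone to reserve, since the spot market then never opens. The reliability is $\rho$, and $\EFF(\Md)\le\rho(\eps+\eps^2)$, while $\EFF(\Ms)\ge\eps$.

\textit{Tightness for $\rho>3/4$.}
Put $\alpha=2\rho-1$ and $r=\alpha/(1+\alpha)$, and let $\eps<1/2$. A mass $\alpha$ of risk-neutral bidders have value $1$. A unit mass of cautious bidders have value $r+\eps$ and $u(z)=\min(z,\eps)$. The supply is $\alpha$ or $3$ with equal probability.

Let exactly the cautious bidders reserve. The reliability is $(1+\alpha)/2=\rho$. A bidder who waits gets no surplus at the low supply and pays $0$ at the high supply. A cautious bidder therefore gets $\rho\eps$ by reserving and $\eps/2$ by waiting. A risk-neutral bidder gets $\rho(1-r)=1/2$ by reserving and $1/2$ by waiting. So this is an equilibrium. As $\eps\to0$,
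\[
\EFF(\Md)=\rho(r+\eps)+\frac\alpha2\to\alpha,\qquad
\EFF(\Ms)=\alpha+\frac{r+\eps}{2}\to\alpha\Big(1+\frac1{4\rho}\Big).
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:multi}(b)}\label{app:multi}

If $\kappa(v)=1$, take any such market with positive spot revenue and price reservations above all values. Now assume $\kappa(v)<1$. We identify bundles with subsets of $[m]$, and write $v(j\mid Y)=v(Y+j)-v(Y)$ for $j\notin Y$.

There is a resource $j$ whose least and greatest marginal values, $\ell=v(j\mid S)$ and $h=v(j\mid S')$, satisfy $\ell/h=\kappa(v)$. Choose $S$ inclusion-minimal among the sets attaining $\ell$. We construct a market in which the bidders with valuation $v$ can obtain $S'$ cheaply in $\Ms$, but hold $S$ in $\Md$. This lowers the price of $j$ from about $h$ to about $\ell$.

\textit{Parameters.}
Fix $0<b<\min(1,h/m)$, and let $H=v([m])+1$. For $Y\subseteq[m]\setminus\{j\}$, put
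\[
\phi(Y)=\max\{v(Y),\ v(Y+j)-\ell-b\}.
\]
Then $\phi(S)=v(S)$. If $Y\subsetneq S$, then $v(j\mid Y)>\ell$ by minimality, so both terms in the maximum are less than $v(Y+j)-\ell\le v(S)$. Hence there is $\gamma>0$ with
\begin{equation}\label{eq:gap}
\phi(Y)\le v(S)-\gamma\qquad\text{for all } Y\subsetneq S .
\end{equation}
Set
\[
\sigma=\frac{\min(b/4,\gamma/2)}{m},\qquad \pi=\frac{\sigma}{2H},\qquad c=v(S)-\sigma|S| .
\]
If $S\ne\emptyset$, then~\eqref{eq:gap} with $Y=\emptyset$ gives $c\ge\gamma/2>0$. In this case let $u^*(z)=\min(z,c)+\pi(z-c)^+$. If $S=\emptyset$, let $u^*(z)=z$. In both cases $u^*$ is a valid utility curve and is affine on $[c,\infty)$.

\textit{The market.}
For a large $N$, the bidders are:
\begin{itemize}
\item mass $1$ of \emph{pivotal} bidders, of type $(v,u^*)$;
\item mass $N$ of \emph{bulk} bidders, with value $H$ for $j$ and $u(z)=\min(z,1/N)$;
\item mass $2$ of risk-neutral \emph{fringe} bidders, with value $\ell+b$ for $j$;
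\item for each $k\ne j$, mass $2$ of risk-neutral \emph{blockers}, with value $H$ for $k$;
\item for each $k\in S'$, mass $2$ of \emph{cautious} bidders, with value $b$ for $k$ and $u(z)=\min(z,b/2)$.
\end{itemize}
With probability $1-\pi$ the state is \emph{ample}: every supply exceeds the total mass of bidders, and all spot prices are $0$. With probability $\pi$ it is \emph{scarce}: $q_j=N+\frac12$, $q_k=\frac72$ for $k\in S'$, and $q_k=\frac32$ for all other $k$. The reservation prices are $r_j=2H$, $r_k=\sigma$ for $k\in S$, and $r_k=b/2$ for all other $k$.

\textit{The spot-only market.}
Consider the scarce state. For $k\notin S'+j$, the blockers force $P^s_k\ge H$. For $k\in S'$ we have $P^s_k\le b$, since demand at any higher price is at most $3$. Suppose $P^s_j<h-mb$. A pivotal bidder then gets surplus more than $v(S')$ from $S'+j$, and at most $v(S')$ from any bundle without $j$. So the demand for $j$ is at least $N+1$, which exceeds the supply. Hence $P^s_j\ge h-mb$, and
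\begin{equation}\label{eq:spotlower}
\WEL(\Ms)\ge\REV(\Ms)\ge\pi(h-mb)N .
\end{equation}

\textit{The dual market.}
Let the pivotal bidders reserve $S$, let each cautious bidder reserve her resource, and let no one else reserve. These reservations are admissible and honored. In the scarce state, each $k\ne j$ has residual supply $\frac12$ or $\frac32$, so the blockers set $P_k=H$. The pivotal bidders buy none of these resources on the spot market, and they buy $j$ only at a price of at most $\ell$. The demand for $j$ is thus at least $N+2$ below the price $\ell+b$, and at most $N$ above it. So $P_j=\ell+b$. Every expected spot price is at most $\pi H<\sigma$, and hence $r\ge\E[P]$.

We check that this is an equilibrium. No admissible reservation contains $j$, so bulk and fringe bidders can only wait. Blockers prefer to wait because they are risk-neutral and $r_k>\E[P_k]$. Cautious bidders attain their maximum utility.

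A pivotal bidder who reserves $Y$, at cost $r(Y)$, has surplus $v([m])-r(Y)$ in the ample state and $\phi(Y)-r(Y)$ in the scarce state. For $Y=S$, both are at least $c$. There are two kinds of deviation.
\begin{itemize}
\item If $Y\not\subseteq S$, then $r(Y)\ge b/2\ge r(S)+b/4$. Her expected surplus changes by at most $\pi H-b/4<0$. The affine function that agrees with $u^*$ on $[c,\infty)$ is increasing and bounds $u^*$ from above, so her expected utility falls.
\item If $Y\subsetneq S$, then by~\eqref{eq:gap} her surplus in the scarce state is at most $c-\gamma/2$. This costs her at least $\pi\gamma/2$ in expected utility. In the ample state she saves at most $m\sigma\le\gamma/2$, in the range where $u^*$ has slope $\pi$. This gains her at most $(1-\pi)\pi\gamma/2$.
\end{itemize}
Neither deviation is profitable.

\textit{The ratio.}
The bulk bidders pay $\pi(\ell+b)N$ in expectation and have total utility at most $1$. The other bidders have total mass at most $4m$, and for each of them utility plus payment is at most $H$. Therefore
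\[
\REV(\Md)\le\WEL(\Md)\le\pi(\ell+b)N+1+4mH .
\]
The probability $\pi$ does not depend on $N$. By~\eqref{eq:spotlower}, both ratios have limit superior at most $(\ell+b)/(h-mb)$ as $N\to\infty$. This tends to $\kappa(v)$ as $b\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:half}}\label{app:half}

Fix $q$, and let $(x_i)$ and $(z_i)$ be the allocations of $\Md$ and $\Ms$. Bidder $i$ could obtain the coordinatewise maximum of $y_i$ and $z_i$ at a spot cost of at most $P\cdot z_i$. So
\[
v_i(x_i)-P\cdot(x_i-y_i)\ge v_i(z_i)-P\cdot z_i .
\]
Integrating, and using $P\cdot\int x_i=P\cdot q\ge P\cdot\int z_i$, gives $\EFF_q(\Md)\ge\EFF_q(\Ms)-P\cdot T$. By $\Pi\ge0$ and admissibility,
\[
\E[P]\cdot T\le r\cdot T\le\int v_i(y_i)\le\EFF(\Md).
\]
The bound follows.

For tightness, take three groups of bidders, each bidder wanting one instance. A unit mass of cautious bidders accept either resource, with value $1+2\eps$ and $u(z)=\min(z,\eps)$. A mass $\eps$ of risk-neutral bidders accept either resource, with value $2$. A mass $2$ of risk-neutral bidders accept only the first resource, with value $1$. The supply is $(1+\eps,\,2)$ with probability $1-\eps$, and $(1+\eps/2,\,0)$ otherwise. Let $r=(1+\eps,\,3)$, with $\eps$ small.

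Let the cautious bidders reserve the first resource, and let the others wait. The spot prices are $(1,0)$ and $(2,2)$ in the two states, so $r\ge\E[P]$. The cautious bidders attain their maximum utility. The second group gets $2(1-\eps)$ by waiting and $1-\eps$ by reserving. The third group has no non-empty admissible reservation. So this is an honored equilibrium. Its efficiency is at most $1+5\eps$, whereas $\EFF(\Ms)\ge2(1-\eps)$. \qed

\end{document}
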